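\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{esint}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[2]{\par\smallskip\textbf{Step #1.} \textit{#2}\par\smallskip}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Injrad}{Injrad}
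\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[RCD spaces with positive injectivity radius]{A short proof of regularity and compactness for RCD spaces with positive injectivity radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honda and Zhang proved that an $\RCD(K,N)$ space with locally positive injectivity radius is a smooth manifold whose metric and density are of class $W^{1,p}_{\loc}\cap C^{0,\alpha}_{\loc}$ in distance and harmonic charts, and they obtained the corresponding compactness theorem. We give a short proof of their theorem in full. The main observation is that the Bochner inequality, applied to the sum and to the difference of two distance functions, bounds the Laplacian of the cosine of their angle from both sides. In a distance chart, each coefficient $g^{ij}$ therefore solves a linear equation in divergence form with bounded data. The charts come from an elementary selection of distance functions, and the density from an integration by parts. Neither the splitting theorem nor Reifenberg's method is needed.
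\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a direct route from a synthetic lower Ricci bound and a positive injectivity radius to a Riemannian structure of class $W^{1,p}$. The difficulty is that one starts with no coordinates, and with no information on the reference measure beyond volume comparison. We show that the coordinates, the density and the Sobolev estimates all follow from {\it one inequality for angles}.

\subsection{Background}
Anderson and Cheeger \cite{AC} proved that lower bounds on the Ricci curvature and on the injectivity radius of a Riemannian manifold control its $W^{1,p}$-harmonic radius, and they deduced a $C^{0,\alpha}$-compactness theorem. Their starting point is that the Laplacian of a distance function is bounded from both sides wherever geodesics extend. Portegies \cite{Po} gave a more quantitative proof of the H\"older estimate, and Zhang and Zhu \cite{ZZ} treated Bakry--\'Emery Ricci bounds when the potential has bounded gradient.

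The $\RCD(K,N)$ spaces are the metric measure spaces of Riemannian type with Ricci curvature at least $K$ and dimension at most $N$; see \cite{AGS,EKS,Gi15}. In this setting, lower bounds on the Laplacian of distance functions appear in the works of Kapovitch--Ketterer \cite{KK} and Cavalletti--Mondino \cite{CM}. Huang \cite{Hu} used extendable geodesics to obtain H\"older continuous angles and bi-Lipschitz distance charts in his study of harmonic RCD spaces. The Anderson--Cheeger theorem was extended to all $\RCD(K,N)$ spaces, with no non-collapsing assumption, by Honda and Zhang \cite{HZ}. To our knowledge, theirs is the only previous proof.

\subsection{Main regularity result}
Let $X=(X,\dist,\meas)$ be an $\RCD(K,N)$ space. We always assume that $\meas$ has full support and that $X$ is not a point. Write $\dist_q:=\dist(q,\cdot)$. As in \cite{HZ}, put
\[
\Cut(q):=\{z\in X : \dist(q,z)+\dist(z,z')>\dist(q,z')\ \text{for all } z'\neq z\},
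\]
and let $\Injrad(q):=\dist(q,\Cut(q))\in[0,\infty]$ and $\Injrad(E):=\inf_{q\in E}\Injrad(q)$.

A \emph{chart} is a locally bi-Lipschitz homeomorphism from an open subset of $X$ onto an open subset of $\R^n$. It is a \emph{harmonic chart} if its components are harmonic. It is a \emph{distance chart} if its components are $\dist_{q_1},\dots,\dist_{q_n}$, up to additive constants, and its domain avoids each $\{q_i\}\cup\Cut(q_i)$. The canonical Riemannian metric $g_X$ is defined by $g_X(\nabla u,\nabla v)=\langle\nabla u,\nabla v\rangle$.

\begin{theorem}[{Honda--Zhang \cite[Theorem 1.1]{HZ}}]\label{t:main}
Let $K\in\R$ and $N\in[1,\infty)$.
\begin{enumerate}
\item Suppose that $X$ is an $\RCD(K,N)$ space of essential dimension $n$ and that $\Injrad(E)>0$ for each compact $E\subset X$. Then $X$ is a smooth $n$-manifold, covered by distance charts and by harmonic charts, and $\meas=\vartheta_X\haus^n$ for a positive function $\vartheta_X$. In every chart of either kind, $g_X$ and $\vartheta_X$ are of class $W^{1,p}_{\loc}\cap C^{0,\alpha}_{\loc}$ for all $p<\infty$ and $\alpha\in(0,1)$.
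\item For $D,\iota_0>0$, let $\mathcal M$ consist of the compact $\RCD(K,N)$ spaces of essential dimension $n$ with $\diam(X)\le D$, $\Injrad(X)\ge\iota_0$ and $\meas(X)=1$. This class is $C^{0,\alpha}$-compact for all $\alpha\in(0,1)$, and the number of its diffeomorphism types is bounded in terms of $K,N,D,\iota_0$.
\end{enumerate}
\end{theorem}

We prove compactness in the following form. Every sequence in $\mathcal M$ has a subsequence $X_j$ that converges in the measured Gromov--Hausdorff sense to some $X\in\mathcal M$, and there are $C^{1,\alpha}$-diffeomorphisms $F_j:X\to X_j$ with $F_j^*g_{X_j}\to g_X$ and $\vartheta_{X_j}\circ F_j\to\vartheta_X$ in $C^{0,\alpha}$.

\subsection{Strategy of the proof and organization of the paper}
As in \cite{AC,HZ}, we begin with the bound $|\Delta\dist_q|\le C$. Let $w:=\langle\nabla\dist_q,\nabla\dist_{q'}\rangle$. Since
\[
|\nabla(\dist_q\pm\dist_{q'})|^2=2\pm2w,
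\]
the Bochner inequality for $\dist_q+\dist_{q'}$ bounds $\Delta w$ from below, and the one for $\dist_q-\dist_{q'}$ bounds it from above. Together they give
\begin{equation}\label{e:key}
\frac14\int_X\phi|\nabla w|^2\di\meas+\left|\int_X\langle\nabla w,\nabla\phi\rangle\di\meas\right|\le C\int_X(\phi+|\nabla\phi|)\di\meas,\qquad \phi\ge0.
\end{equation}
The bound on the first term is the Morrey-type estimate of \cite[Section 3.8]{HZ}, and as there it implies $w\in C^{0,1/2}$. The bound on the second term is our main observation. Polarizing the Bochner inequality is a standard device, but we know of no earlier use of it for this problem. From here on, our proof differs from that of \cite{HZ} in four places.

\emph{Distance charts.} In \cite{HZ}, these are obtained from the splitting theorem, blow-up arguments and Reifenberg flatness. We choose distance functions one at a time, for as long as their gradients remain quantitatively independent. Independence makes the resulting map cover a ball, and maximality makes it bi-Lipschitz. This scheme is modeled on the theory of strainers \cite{BGP,LN}.

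\emph{The density.} In \cite{HZ}, H\"older continuity of the density is proved by adapting an argument of Cheeger and Colding \cite{CC}, and the equation for the coordinate functions is used afterwards to differentiate it. We use that equation from the start, when $\meas$ is only known to be a measure. It gives absolute continuity, positivity and H\"older continuity together.

\emph{The $W^{1,p}$-estimate.} In \cite{HZ}, the Laplacian is put in non-divergence form, distance functions are estimated in $W^{2,p}$, and the metric is recovered from $n(n+1)/2$ eikonal equations as in \cite{AC}. For us, \eqref{e:key} already says that $\Delta g^{ij}$ is the divergence of a bounded vector field. The classical Euclidean $L^p$-estimate then gives $g^{ij}\in W^{1,p}$.

\emph{Harmonic charts.} In \cite{HZ}, these require a canonical Reifenberg theorem and a non-degeneracy theorem. We construct them last, when their existence is a standard Euclidean question; compare \cite{DK}.

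Section \ref{s:pre} states the general results that we use. Section \ref{s:dist} proves \eqref{e:key} and constructs the distance charts and the density. Section \ref{s:reg} establishes the Sobolev estimates and proves Theorem \ref{t:main}. The further results of \cite{HZ}, such as those on mixed curvature bounds and collapsing, are not considered here.

\section{Preliminaries}\label{s:pre}

We write $B_r(y)$ for open balls in $X$ and $\B_r(x)$ for Euclidean ones, with $\B_r:=\B_r(0)$. The symbols $\nabla,\Delta$ refer to $X$, while $\partial,\dive$ are Euclidean. Geodesics are minimizing and have unit speed. Repeated coordinate indices are summed.

\subsection{Calculus on RCD spaces}
After rescaling the distance and increasing $N$, it suffices to consider $\RCD(-1,N)$ spaces with $N\ge2$. Such a space $X$ is proper and geodesic. Unless otherwise indicated, $C$ denotes a constant that depends only on $N$.

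We freely use locality of gradients, the chain and Leibniz rules, and the density of Lipschitz functions in $W^{1,2}$; see \cite{GP}. Equations and inequalities for $\Delta u$ on an open set $V$ are understood weakly. For example, $\Delta u\le c$ means that $-\int\langle\nabla u,\nabla\phi\rangle\di\meas\le c\int\phi\di\meas$ for all $0\le\phi\in\Lip_c(V)$. The following facts hold on every $\RCD(-1,N)$ space.

\begin{itemize}
\item[(R1)] (Doubling and Poincar\'e inequality \cite{St,Ra}) The Hausdorff dimension of $X$ is at most $N$. For $r\le R$ we have $\meas(B_{2r}(y))\le C(N,R)\meas(B_r(y))$. For $r\le1$ and $u\in W^{1,2}(B_{2r}(y))$, with $u_{y,r}$ the mean of $u$ on $B_r(y)$,
\[
\fint_{B_r(y)}|u-u_{y,r}|\di\meas\le Cr\fint_{B_{2r}(y)}|\nabla u|\di\meas.
\]
\item[(R2)] (Sobolev-to-Lipschitz property \cite{AGS}) A continuous $u\in W^{1,2}(X)$ with $|\nabla u|\le c$ a.e.\ is $c$-Lipschitz.
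\item[(R3)] (Distance functions \cite{Ch,Gi15}) We have $|\nabla\dist_q|=1$ a.e., and $\Delta\dist_q\le C/r$ on $\{\dist_q>r\}$ for $0<r\le1$.
\item[(R4)] (Cut-off functions \cite[Lemma 6.7]{AMS}) If $E\subset V$, with $E$ compact and $V$ open, then some $\chi\in\Lip_c(V)$ with bounded Laplacian equals $1$ near $E$.
\item[(R5)] (Bochner inequality \cite[Theorem 3.3.8, Corollary 3.3.9, Proposition 3.3.22]{Gi18}) If $f\in D(\Delta)$ is bounded and Lipschitz, then $|\nabla f|^2\in W^{1,2}(X)$ and $|\nabla|\nabla f|^2|\le2|\nabla f|\,|\Hess f|$. For $0\le\phi\in\Lip_c(X)$,
\begin{multline*}
\int_X\Big(\phi|\Hess f|^2+\frac12\langle\nabla|\nabla f|^2,\nabla\phi\rangle\Big)\di\meas\\
\le\int_X\Big(\Delta f\,\langle\nabla f,\nabla\phi\rangle+\phi(\Delta f)^2+\phi|\nabla f|^2\Big)\di\meas.
\end{multline*}
\item[(R6)] (Essential dimension \cite{BS}) There is an integer $n\in[1,N]$, called the essential dimension, such that $\R^n$ is the unique tangent cone at $\meas$-a.e.\ point.
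\end{itemize}

The inequality in (R5) is usually stated when also $\Delta f\in W^{1,2}$, with $-\phi\langle\nabla f,\nabla\Delta f\rangle$ in place of the first two terms on the right. To obtain our form, apply it to the heat flow $f_t$ of $f$, integrate by parts, and let $t\to0$. The functions $f_t$ are uniformly Lipschitz for $t\le1$, and $\nabla f_t$, $\Delta f_t$, $\Hess f_t$ converge in $L^2$, so every term passes to the limit.

Fact (R6) serves only to identify the dimension of our charts. For item (2) of Theorem \ref{t:main}, we also use that the $\RCD(K,N)$ spaces with diameter at most $D$ and total mass $1$ form a compact class for measured Gromov--Hausdorff convergence, if the one-point space is included \cite{EKS,GMS}.

\subsection{Elliptic estimates in Euclidean space}

\begin{lemma}[Interior estimates]\label{l:ell}
Let $A$ be a symmetric matrix field on $\B_1\subset\R^n$ with $\Lambda^{-1}\Id\le A\le\Lambda\Id$ and $[A]_{C^{0,1/2}}\le\Lambda$. Let $u\in W^{1,2}(\B_1)$, $2\le p<\infty$ and $t<1$. The following hold with $C=C(n,\Lambda,p,t)$.
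\begin{enumerate}
\item If $\dive(A\partial u)=\dive F$ with $F\in L^p$, then $\|u\|_{W^{1,p}(\B_t)}\le C(\|u\|_{L^2}+\|F\|_{L^p})$.
\item If $\dive(A\partial u)=b\in L^\infty$ and $\|\partial A\|_{L^{2p}}\le\Lambda$, then $\|u\|_{W^{2,p}(\B_t)}\le C(\|u\|_{L^2}+\|b\|_{L^\infty})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is the classical $L^p$-estimate for continuous coefficients \cite[Section 7.1]{GM}, combined with Caccioppoli's inequality.

For (2), extend $b$ by zero and integrate it in $x^1$ to write it as the divergence of a bounded field. Then (1) bounds $\partial u$ in $L^{2p}_{\loc}$. The difference quotient $\delta u:=(u(\cdot+\tau e_k)-u)/\tau$ satisfies
\[
\dive(A\,\partial\delta u)=\dive\left(e_k\int_0^1b(\cdot+s\tau e_k)\di s-(\delta A)\,\partial u(\cdot+\tau e_k)\right).
\]
By H\"older's inequality, the field on the right is bounded in $L^p_{\loc}$ uniformly in small $\tau$. Apply (1) to $\delta u$ and let $\tau\to0$.
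\end{proof}

We also need Schauder regularity \cite[Theorem 9.19]{GT}: if $A$ is positive definite and $C^{0,\alpha}_{\loc}$, and $u\in W^{2,2}_{\loc}$ satisfies $A^{ij}\partial_i\partial_ju=0$ a.e., then $u\in C^{2,\alpha}_{\loc}$. Finally, we use Whitney's theorems \cite[Chapter 2]{Hi} that a $C^2$-manifold has a compatible smooth structure and that $C^1$-diffeomorphic smooth manifolds are diffeomorphic.

\section{Distance charts from an inequality for angles}\label{s:dist}

Throughout this section, $X$ is an $\RCD(-1,N)$ space of essential dimension $n$.

\subsection{The Laplacian of distance functions}

\begin{lemma}[Extension of geodesics]\label{l:ext}
If $B_r(z)\cap\Cut(q)=\emptyset$, then there is $z'$ with $\dist(z,z')=r$ and $\dist(q,z')=\dist(q,z)+r$.
\end{lemma}

\begin{proof}
The set $E$ of points $z'$ with $\dist(z,z')\le r$ and $\dist(q,z')=\dist(q,z)+\dist(z,z')$ is compact and contains $z$. Let $z'\in E$ be farthest from $z$. If $\dist(z,z')<r$, then $z'\notin\Cut(q)$, so a geodesic from $q$ through $z$ to $z'$ extends beyond $z'$. This gives points of $E$ farther from $z$, a contradiction.
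\end{proof}

The next estimate is due to \cite{AC} on manifolds. In \cite{HZ} it is derived from the needle decomposition formulas of \cite{CM}. We deduce it from (R3).

\begin{proposition}[Two-sided Laplacian bound]\label{p:lap}
If $r\le1$ and $B_{4r}(y)$ is disjoint from $\{q\}\cup\Cut(q)$, then $\Delta\dist_q\in L^\infty(B_r(y))$, with $|\Delta\dist_q|\le C/r$.
\end{proposition}

\begin{proof}
We first recall why $\Delta u\le c$ and $\Delta v\le c$ imply $\Delta\min\{u,v\}\le c$ for Lipschitz $u,v$. Put $\theta:=\min\{1,(v-u)_+/\epsilon\}$, test the two inequalities with $\theta\phi$ and $(1-\theta)\phi$, and add them. Since $\langle\nabla(v-u),\nabla\theta\rangle\ge0$, we get
\[
-\int_X\big(\theta\langle\nabla u,\nabla\phi\rangle+(1-\theta)\langle\nabla v,\nabla\phi\rangle\big)\di\meas\le c\int_X\phi\di\meas.
\]
The claim follows as $\epsilon\to0$.

Now put $R:=\dist(q,y)+2r$ and $S:=\{\dist_q=R\}$. On $B_r(y)$ we have $r<R-\dist_q<3r$, so Lemma \ref{l:ext} and the triangle inequality give
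\[
R-\dist_q=\min_{z'\in S}\dist_{z'}\quad\text{on }B_r(y).
\]
By (R3) and the claim, the minimum over any finite subset of $S$ has Laplacian at most $C/r$ on $B_r(y)$. These minima are $1$-Lipschitz. Along finer and finer nets of $S$, they converge to $R-\dist_q$ uniformly, hence weakly in $W^{1,2}(B_r(y))$. Thus $\Delta\dist_q\ge-C/r$. Together with (R3), this gives $|\int\langle\nabla\dist_q,\nabla\phi\rangle\di\meas|\le Cr^{-1}\|\phi\|_{L^1}$ for all $\phi\in\Lip_c(B_r(y))$, and we conclude by duality.
\end{proof}

\subsection{The inequality for angles}
From here to the end of Section \ref{ss:sob}, we fix $o\in X$ and assume that
\begin{equation}\label{e:H}
\Injrad(q)\ge10\quad\text{whenever }\dist(o,q)\le6.
\end{equation}
Put $P:=\{q\in X:4\le\dist(o,q)\le6\}$ and $B':=B_{1/20}(o)$. Proposition \ref{p:lap} gives
\begin{equation}\label{e:lap}
|\Delta\dist_q|\le C\quad\text{on }B_1(o),\quad\text{for all }q\in P.
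\end{equation}

\begin{proposition}[Key inequality]\label{p:key}
For $q,q'\in P$, the function $w:=\langle\nabla\dist_q,\nabla\dist_{q'}\rangle$ belongs to $W^{1,2}_{\loc}(B_1(o))$, and \eqref{e:key} holds for all $0\le\phi\in\Lip_c(B_1(o))$.
\end{proposition}

\begin{proof}
Take $\chi$ from (R4) for $\supp\phi\subset B_1(o)$, and apply (R5) to $f:=\chi\cdot(\dist_q\pm\dist_{q'})$. Near $\supp\phi$ we have $|\nabla f|^2=2\pm2w\le4$ and $|\Delta f|\le C$. Hence $w$ is a Sobolev function there, $|\nabla w|\le2|\Hess f|$, and
\[
\frac14\int_X\phi|\nabla w|^2\di\meas\pm\int_X\langle\nabla w,\nabla\phi\rangle\di\meas\le C\int_X(\phi+|\nabla\phi|)\di\meas.
\]
Since this holds for both signs, \eqref{e:key} follows.
\end{proof}

\begin{corollary}[H\"older continuity of angles; cf.\ \cite{HZ}]\label{c:hol}
The function $w$ satisfies
\begin{equation}\label{e:morrey}
\fint_{B_r(y)}|\nabla w|\di\meas\le Cr^{-1/2}\quad\text{for all }y\in B'\text{ and }r\le\tfrac25,
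\end{equation}
and it has a representative on $B'$ with $|w(y)-w(z)|\le C\dist(y,z)^{1/2}$.
\end{corollary}

\begin{proof}
Take $\phi:=\min\{1,(2-\dist_y/r)_+\}$ in \eqref{e:key}. By doubling, $\fint_{B_r(y)}|\nabla w|^2\di\meas\le C/r$, which gives \eqref{e:morrey}. By (R1), it follows that $|w_{z,r/2}-w_{y,r}|\le Cr^{1/2}$ whenever $y\in B'$, $r\le1/5$ and $\dist(y,z)\le r/2$. Summing over dyadic radii proves the H\"older estimate at Lebesgue points.
\end{proof}

Let $\mathcal V$ be the linear span of the constants and the functions $\dist_q$, $q\in P$. For $f,h\in\mathcal V$, the function $\langle\nabla f,\nabla h\rangle$ has a unique continuous representative on $B'$. We denote its value at $y$ by $\langle f,h\rangle_y$. For \emph{every} $y\in B'$, this is a positive semidefinite symmetric bilinear form on $\mathcal V$. Its seminorm $|\cdot|_y$ satisfies $|\dist_q|_y=1$ for $q\in P$.

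\begin{lemma}[Slope and first variation]\label{l:var}
Let $f\in\mathcal V$ and $y\in B'$.
\begin{enumerate}
\item We have $\lip f(y):=\limsup_{z\to y}|f(z)-f(y)|/\dist(y,z)\le|f|_y$. Consequently, if a geodesic $\gamma\subset B'$ joins $y$ to $z$, then $|f(y)-f(z)|\le\dist(y,z)\max_t|f|_{\gamma(t)}$.
\item For each $q\in P$, there is a geodesic $\gamma:(-1,1)\to X$ with $\gamma(0)=y$ and $\dist_q(\gamma(t))=\dist_q(y)+t$. Along any such geodesic, $(f\circ\gamma)'(0)=\langle f,\dist_q\rangle_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c>|f|_y$, and choose $r$ such that $|\nabla f|\le c$ a.e.\ on $B_r(y)$. By (R2), the function $\min\{|f-f(y)|,\,c(r-\dist_y)_+\}$ is $c$-Lipschitz. It equals $|f-f(y)|$ near $y$, which proves (1).

The geodesic in (2) exists by Lemma \ref{l:ext}. To compute the derivative, we use a pointwise version of the comparison between horizontal and vertical derivatives in \cite{AGS,Gi15}. Let $\ell$ be a limit point of $(f(\gamma(t))-f(y))/t$ as $t\to0$. Applying (1) to $\dist_q+\tau f$ gives
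\[
(1+\tau\ell)^2\le1+2\tau\langle f,\dist_q\rangle_y+\tau^2|f|_y^2\quad\text{for all }\tau\in\R.
\]
The terms linear in $\tau$ must agree, so $\ell=\langle f,\dist_q\rangle_y$.
\end{proof}

\subsection{Bi-Lipschitz charts}

\begin{theorem}[Existence of distance charts]\label{t:chart}
There are $r_0=r_0(N)\in(0,1/40]$, $L=L(N)\ge1$ and $q_1,\dots,q_n\in P$ such that $\Phi:=(\dist_{q_i}-\dist_{q_i}(o))_{i=1}^n$ is $L$-bi-Lipschitz on $B_{r_0}(o)$ and $\Phi(B_{r_0}(o))\supset\B_{r_0/L}$.
\end{theorem}

\begin{proof}
Call a tuple $(q_1,\dots,q_k)$ in $P$ \emph{separated} if each $\dist_{q_i}$ has $|\cdot|_o$-distance at least $1/2$ from the span of the preceding ones. The set $P$ is nonempty by Lemma \ref{l:ext}, and any tuple of length one is separated.

Consider a separated tuple with $k\le N+1$. Define $\Phi:X\to\R^k$ as in the statement, and let $G(y):=(\langle\dist_{q_i},\dist_{q_j}\rangle_y)_{ij}$. The Gram matrix $G(o)$ has trace $k$ and determinant at least $4^{-k}$. By Corollary \ref{c:hol}, there are $c_0>0$ and $r_0\in(0,1/40]$, depending only on $N$, such that $G\ge c_0\Id$ on $B_{r_0}(o)$. Put $\lambda:=c_0/(2\sqrt{N+1})$.

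\step{1}{For every $r\le r_0$, we have $\Phi(B_r(o))\supset\B_{\lambda r}$.}

Let $b\in\R^k$ with $|b|<\lambda r$, and let $y$ minimize $|\Phi-b|+\lambda\dist_o$ on $X$. Comparison with the value at $o$ shows that $y\in B_r(o)$. Suppose that $\Phi(y)\ne b$, and let $\xi$ be the unit vector in the direction of $\Phi(y)-b$. Along the geodesic given by Lemma \ref{l:var}(2) for $q_j$, the derivative of $|\Phi-b|$ at $y$ is $(G(y)\xi)_j$. We can move in both directions along this geodesic, so minimality forces $|(G(y)\xi)_j|\le\lambda$. Hence $c_0\le|G(y)\xi|\le\lambda\sqrt k\le c_0/2$, a contradiction.

\step{2}{There is a separated tuple of maximal length. For this tuple, $\Phi$ is bi-Lipschitz on $B_{r_0}(o)$ after decreasing $r_0$.}

Since $\Phi$ is Lipschitz, Step 1 and the dimension bound in (R1) give $k\le N$. Thus no separated tuple has length $\lfloor N\rfloor+1$, and we can fix one of maximal length $k\le N$. By maximality, each $q\in P$ admits a decomposition
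\[
\dist_q=a\cdot\Phi+h,\qquad a\in\R^k,\quad h\in\mathcal V,\quad|h|_o<\tfrac12.
\]
Here $|a|\le C$, because $c_0|a|^2\le|a\cdot\Phi|_o^2\le9/4$. By Corollary \ref{c:hol}, we may therefore decrease $r_0$, in terms of $N$ only, so that $|h|_y\le3/4$ for all $y\in B_{2r_0}(o)$ and all $q\in P$.

Given distinct $y,z\in B_{r_0}(o)$, extend a geodesic from $y$ through $z$ to a point $q$ with $\dist(y,q)=5$. Then $q\in P$, and the segment from $y$ to $z$ lies in $B_{2r_0}(o)$. Lemma \ref{l:var}(1) gives
\[
\dist(y,z)=\dist_q(y)-\dist_q(z)\le C|\Phi(y)-\Phi(z)|+\tfrac34\dist(y,z).
\]
So $\Phi$ is $L$-bi-Lipschitz on $B_{r_0}(o)$ for some $L=L(N)\ge1/\lambda$.

\step{3}{We have $k=n$.}

By Steps 1 and 2, $\Phi$ is a bi-Lipschitz homeomorphism from an open neighborhood of $o$ onto a ball in $\R^k$. By (R6), this neighborhood contains a point with tangent cone $\R^n$. Rescalings of $\Phi$ at that point subconverge to a bi-Lipschitz bijection $\R^n\to\R^k$. Hence $k=n$.
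\end{proof}

Let $\Phi=(x^1,\dots,x^n)$ be any map with the properties stated in Theorem \ref{t:chart}. Fix $s_0=s_0(N)\le r_0/(4L)$, which will be decreased finitely many times. Put $\Omega:=\B_{s_0}$, let $\sigma:\Omega\to B_{r_0}(o)$ be the inverse of $\Phi$, and let $U:=\sigma(\Omega)$. Then $U$ is an open subset of $B_{r_0/4}(o)$, and
\begin{equation}\label{e:balls}
B_{r/L}(\sigma(x))\subset\sigma(\B_r(x))\subset B_{Lr}(\sigma(x))\quad\text{whenever }\B_r(x)\subset\Omega.
\end{equation}
We identify $U$ with $\Omega$, and set $g^{ij}:=\langle\nabla x^i,\nabla x^j\rangle$ and $(g_{ij}):=(g^{ij})^{-1}$. On $U$ we have $\lip(\xi\cdot\Phi)\ge|\xi|/L$ for $\xi\in\R^n$. Lemma \ref{l:var}(1) and Corollary \ref{c:hol} thus give
\begin{equation}\label{e:g}
L^{-2}\Id\le(g^{ij})\le n\Id\quad\text{on }U,\qquad[g^{ij}]_{C^{0,1/2}(B')}\le C.
\end{equation}

\subsection{Regularity of the measure}

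\begin{proposition}[H\"older continuous density]\label{p:rho}
After decreasing $s_0$, we have $\meas=\rho\di x$ on $\Omega$, where $\rho$ is positive and $[\log\rho]_{C^{0,1/2}(\Omega)}\le C$. Moreover, $\rho\in W^{1,1}(\Omega)$ and
\begin{equation}\label{e:drho}
|\partial\log\rho|\le C\Big(1+\sum_{i,j}|\nabla g^{ij}|\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi\in C_c^\infty(\Omega)$. The chain rule gives $\partial_k\psi=g_{ki}\langle\nabla x^i,\nabla\psi\rangle$ $\meas$-a.e. The functions $g_{ki}\psi$ belong to $W^{1,2}(X)$ and have compact support in $U$, so we can integrate by parts on $X$:
\[
\int_\Omega\partial_k\psi\di\meas=-\int_\Omega\psi\,\beta_k\di\meas,\qquad\beta_k:=g_{ki}\Delta x^i+\langle\nabla g_{ki},\nabla x^i\rangle.
\]
By \eqref{e:lap} and \eqref{e:g}, $|\beta|$ is bounded by the right-hand side of \eqref{e:drho}. Hence \eqref{e:morrey}, \eqref{e:balls} and doubling imply
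\begin{equation}\label{e:beta}
\int_{\B_r(x)}|\beta|\di\meas\le Cr^{-1/2}\meas(\B_r(x))\quad\text{whenever }\B_r(x)\subset\Omega.
\end{equation}
In particular, the distributional gradient $\partial\meas=\beta\meas$ is a finite measure. The Euclidean mollifications of $\meas$ are therefore bounded in $W^{1,1}_{\loc}(\Omega)$, and they subconverge in $L^1_{\loc}$ by Rellich's theorem. Thus $\meas=\rho\di x$, and $\partial\rho=\beta\rho\in L^1(\Omega)$.

Let $\bar\rho(x,r)$ be the Lebesgue mean of $\rho$ on $\B_r(x)\subset\Omega$. It is positive because $\meas$ has full support. The Euclidean Poincar\'e inequality and \eqref{e:beta} give
\[
\fint_{\B_r(x)}|\rho-\bar\rho(x,r)|\le Cr\fint_{\B_r(x)}|\beta|\rho\le Cr^{1/2}\bar\rho(x,r),
\]
where the means are again Lebesgue means. So $|\bar\rho(x',r/2)/\bar\rho(x,r)-1|\le Cr^{1/2}$ if $|x-x'|\le r/2$. Once $s_0$ is small, this yields
\[
|\log\bar\rho(x',r/2)-\log\bar\rho(x,r)|\le Cr^{1/2}.
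\]
Summing over dyadic radii, we find that $\rho$ is positive at its Lebesgue points, and that $|\log\rho(x)-\log\rho(x')|\le C|x-x'|^{1/2}$ for Lebesgue points $x,x'\in\B_{s_0/5}$. Replace $s_0$ by $s_0/5$. Finally, $\partial\log\rho=\beta$ gives \eqref{e:drho}.
\end{proof}

\begin{corollary}[Calculus in the chart]\label{c:calc}
Put $A:=\rho\,(g^{ij})$ and $|v|_{g(x)}^2:=g_{ij}(x)v^iv^j$.
\begin{enumerate}
\item The spaces $W^{1,2}_{\loc}(U)$ and $W^{1,2}_{\loc}(\Omega)$ coincide, and $\langle\nabla u,\nabla v\rangle=g^{ij}\partial_iu\,\partial_jv$. Hence $g_X=g_{ij}\di x^i\otimes\di x^j$, and $\Delta u=b$ is equivalent to $\dive(A\partial u)=\rho b$.
\item For $x,x'\in\Omega$,
\begin{equation}\label{e:dist}
\big|\dist(x,x')-|x'-x|_{g(x)}\big|\le C|x'-x|^{3/2}.
\end{equation}
Hence $\haus^n=\sqrt{\det(g_{ij})}\di x$, and $\meas=\vartheta_X\haus^n$ on $U$ with $\vartheta_X=\rho\sqrt{\det(g^{ij})}$.
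\end{enumerate}
\end{corollary}

\begin{proof}
The formula in (1) holds for smooth functions by the chain rule. By \eqref{e:g} and Proposition \ref{p:rho}, the two $W^{1,2}$-norms are then equivalent on $C_c^\infty(\Omega)$. By mollification, the formula and the equivalence extend to $\Lip_c(\Omega)=\Lip_c(U)$. These functions approximate every compactly supported Sobolev function in either sense, which proves (1).

For (2), put $r:=|x'-x|$. By (1), we have $g^{ij}\partial_i\dist_x\,\partial_j\dist_x=1$ a.e. By \eqref{e:g}, the function $\dist_x$ is therefore $(1+Cr^{1/2})$-Lipschitz for the norm $|\cdot|_{g(x)}$ on the convex set $\Omega\cap\B_{2r}(x)$. Thus $\dist(x,x')\le(1+Cr^{1/2})|x'-x|_{g(x)}$. Conversely, choose $\xi\in\R^n$ with $g^{ij}(x)\xi_i\xi_j=1$ and $\xi\cdot(x'-x)=|x'-x|_{g(x)}$. Lemma \ref{l:var}(1), applied to $\xi\cdot\Phi$, gives $|x'-x|_{g(x)}\le(1+Cr^{1/2})\dist(x,x')$. This proves \eqref{e:dist}. On small neighborhoods of $x$, the distance $\dist$ is thus bi-Lipschitz to $|\cdot|_{g(x)}$ with constant arbitrarily close to $1$, and the formula for $\haus^n$ follows.
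\end{proof}

\section{Sobolev regularity, harmonic charts and compactness}\label{s:reg}

\subsection{Sobolev regularity of the metric and the density}\label{ss:sob}
We keep the setting of Corollary \ref{c:calc}. Multiplying $\meas$ by a constant changes neither $\nabla$ nor $\Delta$, so in this subsection we assume that $\rho(0)=1$. The ellipticity constants and the $C^{0,1/2}$-norm of $A$ then depend only on $N$. We now use the second term in \eqref{e:key}.

\begin{theorem}[$W^{1,p}$-estimate]\label{t:sob}
After halving $s_0$, we have, for every $p<\infty$,
\[
\|g^{ij}\|_{W^{1,p}(\Omega)}+\|\log\rho\|_{W^{1,p}(\Omega)}\le C(N,p).
\]
\end{theorem}

\begin{proof}
Let $w:=g^{ij}\in W^{1,2}(\Omega)$ and $\phi\in C_c^\infty(\Omega)$. Applying Proposition \ref{p:key} to the positive and negative parts of $\phi$, we get
\[
\left|\int_\Omega A\partial w\cdot\partial\phi\di x\right|\le C\int_\Omega(|\phi|+|\partial\phi|)\di x\le C\int_\Omega|\partial\phi|\di x.
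\]
By the Hahn--Banach theorem, the functional $\partial\phi\mapsto\int A\partial w\cdot\partial\phi\di x$ extends to $L^1(\Omega;\R^n)$. Hence
\[
\dive(A\partial w)=\dive F\quad\text{with }\|F\|_{L^\infty}\le C.
\]
Since $|w|\le1$, Lemma \ref{l:ell}(1) bounds $w$ in $W^{1,p}(\frac12\Omega)$. The bound for $\log\rho$ follows from \eqref{e:drho}.
\end{proof}

In particular, Lemma \ref{l:ell}(2) applies to $A$ for every $p$, on any ball in $\Omega$.

\begin{corollary}[Existence of harmonic charts]\label{c:harm}
For some $s=s(N)>0$, there is a harmonic chart with domain $\sigma(\B_{s/2})$.
\end{corollary}

\begin{proof}
For $s\le s_0$, let $v^k\in W_0^{1,2}(\B_s)$ solve $\dive(A\partial v^k)=-\rho\Delta x^k$. Then $x^k+v^k$ is harmonic. The function $u(x):=s^{-2}v^k(sx)$ belongs to $W_0^{1,2}(\B_1)$, and $|\dive(A(s\,\cdot)\partial u)|\le C$ by \eqref{e:lap}. Testing with $u$ gives $\|u\|_{W^{1,2}}\le C$. The matrices $A(s\,\cdot)$ satisfy the assumptions of Lemma \ref{l:ell}(2) with $p=2n$, uniformly in $s$. By the Sobolev embedding, $\|u\|_{C^1(\B_{1/2})}\le C$, that is, $|\partial v^k|\le Cs$ on $\B_{s/2}$. For small $s=s(N)$, the map $x\mapsto x+v(x)$ is therefore a bi-Lipschitz $C^1$-diffeomorphism of $\B_{s/2}$ onto an open set.
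\end{proof}

\subsection{The smooth structure}

\begin{proof}[Proof of (1) of Theorem \ref{t:main}]
Let $o\in X$. After multiplying the distance by a large constant, $X$ is an $\RCD(-1,N)$ space satisfying \eqref{e:H}. Theorem \ref{t:chart} gives a distance chart $\Phi=\sigma^{-1}$ around $o$, and Corollary \ref{c:harm} gives a harmonic chart. By Corollary \ref{c:calc} and Theorem \ref{t:sob}, the metric $g_X$ and the positive density $\vartheta_X$ are $W^{1,p}$ in the chart $\Phi$ for all $p<\infty$.

Let $\Psi$ be any distance or harmonic chart around $o$. Its components have locally bounded Laplacian; for a distance chart, this is Proposition \ref{p:lap}. By Lemma \ref{l:ell}(2), the map $T:=\Psi\circ\sigma$ is $W^{2,p}$ near $0$ for all $p<\infty$. Being also bi-Lipschitz, it is a $C^1$-diffeomorphism near $0$, and its inverse is $W^{2,p}$ because $\partial T^{-1}=(\partial T)^{-1}\circ T^{-1}$. Since
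\[
\langle\nabla\Psi^k,\nabla\Psi^l\rangle=g^{ij}\,\partial_iT^k\,\partial_jT^l,
\]
and $o$ is arbitrary, $g_X$ and $\vartheta_X$ are $W^{1,p}_{\loc}$ in the chart $\Psi$. By Morrey's embedding, they are $C^{0,\alpha}_{\loc}$ for all $\alpha<1$. The argument also shows that all transition maps between distance or harmonic charts are $W^{2,p}_{\loc}$, and that Corollary \ref{c:calc}(1) holds in each of these charts, with $\rho$ the Lebesgue density of $\meas$ in that chart.

In a harmonic chart, harmonicity of the coordinates reads $\partial_iA^{ij}=0$. A component $u$ of another harmonic chart then satisfies $A^{ij}\partial_i\partial_ju=0$, so it is $C^{2,\alpha}_{\loc}$ by Schauder regularity. Thus the harmonic charts form a $C^2$-atlas. Whitney's theorem provides a compatible smooth structure, for which all distance and harmonic charts are locally $C^{1,\alpha}$-diffeomorphisms.
\end{proof}

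\subsection{Compactness}
The constants in our charts depend only on $N$ and $p$, so compactness follows by the usual gluing procedure of Cheeger--Gromov theory; see \cite{Pe}. We give the argument, since we must also identify the limit and show that it lies in $\mathcal M$.

\begin{proof}[Proof of (2) of Theorem \ref{t:main}]
Rescale so that $K\ge-1$ and $\iota_0\ge10$. Let $X_j\in\mathcal M$. After passing to a subsequence, $X_j$ converges to a compact $\RCD(K,N)$ space $X$ with $\diam(X)\le D$ and $\meas(X)=1$. We realize this as Hausdorff convergence in a compact metric space $Z$, with weak convergence of the measures. By Lemma \ref{l:ext}, $\diam(X_j)\ge\iota_0$, so $X$ is not a point. We will repeatedly use the following consequence of the Arzel\`a--Ascoli theorem: a uniformly convergent sequence that is bounded in $C^{k,\alpha}$ for all $\alpha<1$ converges in each of these spaces.

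\step{1}{The space $X$ belongs to $\mathcal M$, and the distance charts converge.}

Let $q,z\in X$ with $2r:=\iota_0-\dist(q,z)>0$, and take $q_j,z_j\in X_j$ converging to $q,z$. For large $j$, Lemma \ref{l:ext} gives $z_j'$ with $\dist(z_j,z_j')=r$ and $\dist(q_j,z_j')=\dist(q_j,z_j)+r$. A limit point of $z_j'$ shows that $z\notin\Cut(q)$. Hence $\Injrad(X)\ge\iota_0$.

Choose a finite $s_0/(4L)$-dense set $\{o_\nu\}$ in $X$, and points $o_{j,\nu}\in X_j$ converging to $o_\nu$. Let $\Phi_{j,\nu}$ be given by Theorem \ref{t:chart} at $o_{j,\nu}$, with inverse $\sigma_{j,\nu}:\Omega\to U_{j,\nu}$. Along a subsequence, the points $q_i$ that define these maps converge. The limit maps $\Phi_\nu:X\to\R^n$ have both properties stated in Theorem \ref{t:chart}, and $\sigma_{j,\nu}\to\sigma_\nu:=\Phi_\nu^{-1}$ uniformly on $\Omega$. By Step 3 in the proof of that theorem, $X$ has essential dimension $n$. Thus $X\in\mathcal M$. By \eqref{e:balls}, the sets $\sigma_\nu(\frac12\Omega)$ cover $X$, and the sets $\sigma_{j,\nu}(\frac12\Omega)$ cover $X_j$ for large $j$.

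\step{2}{In these charts, $g_{X_j}\to g_X$ and $\vartheta_{X_j}\to\vartheta_X$ in $C^{0,\alpha}(\Omega)$.}

Fix $\nu$, and let $\rho_j$ be the Lebesgue density of the measure of $X_j$ in the chart $\Phi_{j,\nu}$. By doubling and \eqref{e:balls}, $\int_\Omega\rho_j\di x$ is bounded above and away from zero. Theorem \ref{t:sob} then bounds $g_{X_j}$ and $\log\rho_j$ in $C^{0,\alpha}(\Omega)$ for all $\alpha<1$. Any subsequential limit of $g_{X_j}$ satisfies \eqref{e:dist} for the distance of $X$, and so equals $g_X$. Any subsequential limit of $\rho_j$ is the Lebesgue density of $\meas$, by weak convergence. The assertion follows from Corollary \ref{c:calc}(2).

\step{3}{For large $j$, there are diffeomorphisms $H_j:X_j\to X$ such that, for every $\nu$, $\Phi_\nu\circ H_j\circ\sigma_{j,\nu}\to\Id$ in $C^{1,\alpha}(\frac34\Omega)$.}

Let $\psi$ have compact support in $\Omega$ and be $C^{1,\alpha}$ for all $\alpha<1$. Denote by $[\psi]_{j,\nu}$ the function on $X_j$ that equals $\psi\circ\Phi_{j,\nu}$ on $U_{j,\nu}$ and vanishes elsewhere, and define $[\psi]_\nu$ on $X$ in the same way. If $U_{j,\kappa}$ meets $U_{j,\nu}$, then $U_{j,\kappa}\subset B_{r_0}(o_{j,\nu})$. In that case $[\psi]_{j,\nu}=\psi\circ\Phi_{j,\nu}$ on all of $U_{j,\kappa}$, and $\Phi_{j,\nu}\circ\sigma_{j,\kappa}$ is bounded in $W^{2,p}_{\loc}(\Omega)$ by \eqref{e:lap} and Lemma \ref{l:ell}(2). It follows that
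\[
[\psi]_{j,\nu}\circ\sigma_{j,\kappa}\to[\psi]_\nu\circ\sigma_\kappa\quad\text{in }C^{1,\alpha}_{\loc}(\Omega),\quad\text{for all }\nu,\kappa.
\]

Embed $X$ smoothly in some $\R^m$, and let $\pi$ be a smooth retraction of a tubular neighborhood onto $X$. Fix $0\le\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $\frac12\Omega$, and put
\[
H_j:=\pi\left(\frac{\sum_\nu[\chi\sigma_\nu]_{j,\nu}}{\sum_\nu[\chi]_{j,\nu}}\right).
\]
The denominator is at least $1$, and the corresponding quotient on $X$ is the inclusion $X\subset\R^m$. So $H_j$ is defined for large $j$, and the asserted convergence holds.

In particular, for large $j$ the map $H_j$ is a local diffeomorphism, injective on each $\sigma_{j,\nu}(\frac34\Omega)$. Moreover, $\sup_y\dist_Z(H_j(y),y)\to0$. By \eqref{e:balls}, two points with the same image therefore lie in a common set $\sigma_{j,\nu}(\frac34\Omega)$, and so they coincide. The image of $H_j$ is open and closed in the connected space $X$. Hence $H_j$ is a $C^{1,\alpha}$-diffeomorphism.

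\step{4}{Conclusion.}

By Steps 2 and 3, the maps $F_j:=H_j^{-1}$ satisfy $F_j^*g_{X_j}\to g_X$ and $\vartheta_{X_j}\circ F_j\to\vartheta_X$ in $C^{0,\alpha}$ for all $\alpha<1$. This proves compactness. It also shows that $\mathcal M$ contains no infinite sequence of pairwise non-diffeomorphic spaces. Since $n\le N$, the number of diffeomorphism types is bounded in terms of $K,N,D$ and $\iota_0$.
\end{proof}

\end{document}
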